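\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\title{The Nine Dragon Tree Conjecture for Digraphs:\\ Counterexamples and the Correct Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A branching is an acyclic arc set with at most one arc entering each vertex.
Gao and Yang~(2023) conjectured that a digraph with maximum indegree at most $k+1$ and fractional arboricity at most $k+\frac{d-k}{d+1}$ decomposes into $k+1$ branchings, one of which has maximum outdegree at most $d$.
We disprove this conjecture for every $k$, and we determine the exact density up to which the outdegree can be bounded.
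If the fractional arboricity is at most $k+\frac{1}{k+1}$, then outdegree at most $2(k+1)^2$ can always be achieved.
If $k+\frac{1}{k+1}$ is replaced with any larger number, then no finite bound exists.
The positive result is proved by reconfiguring a union of $k$ arborescences along minimal tight sets, a technique of Kobayashi, Mahara, and Schwarcz~(2023).
\end{abstract}

\section{Introduction}

\subsection{Decomposing Digraphs into Branchings}

The number of forests needed to cover a graph is governed by its densest part.
The \emph{fractional arboricity} $\gamma(G)$ of a graph $G$ is the maximum of $|E(H)|/(|V(H)|-1)$ over all subgraphs $H$ with at least two vertices.
By a theorem of Nash-Williams~\cite{NW}, $G$ decomposes into $k$ forests if and only if $\gamma(G)\le k$.
When $\gamma(G)$ lies strictly between $k$ and $k+1$, one of the $k+1$ forests can be restricted.
Indeed, the Nine Dragon Tree Theorem, conjectured in~\cite{MORZ} and proved by Jiang and Yang~\cite{JY}, says that one forest can be chosen with maximum degree at most $d$ whenever $\gamma(G)\le k+\frac{d}{k+d+1}$.

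In a digraph, the role of forests is played by \emph{branchings}, i.e., arc sets that contain no dicycle and have at most one arc entering each vertex.
For a digraph $D$, let $\gamma(D)$ be the fractional arboricity of its underlying multigraph, and let $\Delta^-(D)$ be its maximum indegree.
Frank~\cite{Frank} proved that $D$ decomposes into $k$ branchings if and only if $\Delta^-(D)\le k$ and $\gamma(D)\le k$.

A \emph{$(k,d)$-decomposition} of $D$ is a partition of its arcs into branchings $B_1,\dots,B_{k+1}$ such that at most $d$ arcs of $B_{k+1}$ leave each vertex.
Gao and Yang proposed the following directed version of the Nine Dragon Tree Theorem.

\begin{conjecture}[Gao and Yang~{\cite[Conjecture 1.6]{GY}}]
\label{conj}
Let $k$ and $d$ be positive integers.
Every digraph $D$ with $\Delta^-(D)\le k+1$ and $\gamma(D)\le k+\frac{d-k}{d+1}$ has a $(k,d)$-decomposition.
\end{conjecture}

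They proved the conjecture for $d\le k$ and showed that the bound on $\gamma(D)$ cannot be raised.
As further evidence, they proved for all $k$ and $d$ the counterpart in which the $k+1$ parts may contain dicycles.
To our knowledge, no case with $d>k$ has been decided.

\subsection{Our Results}

We show that Conjecture~\ref{conj} is false. A small counterexample already exhibits the mechanism.

\begin{example}
\label{ex}
Let $k=1$ and $d=5$. Take vertices $u_1,\dots,u_6$.
For each $i\le 5$, add five vertices, each entered by one arc from $u_i$ and one arc from $u_{i+1}$.
At each $u_i$, attach a complete binary tree of depth two with root $u_i$ and all arcs directed towards $u_i$, and add an arc from $u_i$ to each of its four leaves.
All indegrees are at most $2$.
Every block of the underlying graph is $K_{2,5}$ or $K_4$ minus an edge, so $\gamma(D)=\frac53=k+\frac{d-k}{d+1}$.

Consider a partition into branchings $B_1$ and $B_2$.
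For each $i$, the branching $B_1$ contains a dipath to $u_i$ from a leaf of its tree, so the arc from $u_i$ to this leaf is in $B_2$.
Each of the $25$ vertices added first is also entered by an arc of $B_2$.
Thus at least $31$ arcs of $B_2$ leave $u_1,\dots,u_6$, and some $u_i$ has outdegree at least $6$ in $B_2$.
\end{example}

The conjecture predicts a finite bound on the outdegree whenever $\gamma(D)$ stays away from $k+1$.
Even this weak consequence fails. Throughout the paper, let
\[
\gamma_k:=k+\frac{1}{k+1}.
\]

\begin{theorem}
\label{thm:neg}
Let $k$ and $d$ be positive integers and let $c>\gamma_k$.
There is a digraph $D$ with $\Delta^-(D)\le k+1$ and $\gamma(D)\le c$ that has no $(k,d)$-decomposition.
Its underlying graph can be taken to be simple, and also planar if $k=1$.
\end{theorem}

Our second result, whose proof occupies most of the paper, shows that $\gamma_k$ is exactly the point where the failure begins.

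\begin{theorem}
\label{thm:pos}
Let $k$ be a positive integer.
Every digraph $D$ with $\Delta^-(D)\le k+1$ and $\gamma(D)\le\gamma_k$ has a $(k,2(k+1)^2)$-decomposition.
\end{theorem}

For comparison, the cases $d\le k$ settled in~\cite{GY} concern only digraphs with $\gamma(D)\le k$.
Since $k+\frac{d-k}{d+1}>\gamma_k$ is equivalent to $d>k+1+\frac1k$, the two theorems give the following.

\begin{corollary}
\label{cor}
Conjecture~\ref{conj} is false for $k=1$ and every $d\ge4$, and for every $k\ge2$ and $d\ge k+2$.
For $d\ge2(k+1)^2$, the largest bound on $\gamma(D)$ that makes its statement true is $\gamma_k$.
\end{corollary}

\subsection{Related Work}

Our main tool comes from Kobayashi, Mahara, and Schwarcz~\cite{KMS}, who proved that any two unions of $k$ arborescences are connected by single arc exchanges.
They attach to each arc to be inserted the minimal tight set containing it, and they work with the relation ``the tight set of one exchange contains the arc removed by another.''
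We use the same sets and the same relation.
The new difficulty is that the arcs \emph{outside} the union must also form an arborescence, with bounded outdegrees.

Performing several exchanges along a path without shortcuts is the classical augmentation step for matroid partition~\cite{Ed65}.
Our lexicographic choice of a search sequence is modelled on arguments of Haxell~\cite{Hax} and of Jiang and Yang~\cite{JY}.
Mies and Moore~\cite{MM} use such a choice for the undirected problem with bounded component sizes.

Another difference between forests and arborescences was found by Illingworth, Powierski, Scott, and Tamitegama~\cite{IPST}.
A union of two edge-disjoint spanning trees can be repartitioned so that the two degrees at each vertex are nearly equal, whereas the analogous statement for arborescences is false.
A packing counterpart of the covering problem studied here is considered by Gao~\cite{Gao}.

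\subsection{Overview}

For Theorem~\ref{thm:neg}, we stack many copies of the tree in Example~\ref{ex}.
Each layer forces new arcs of $B_{k+1}$ to leave a fixed set of $k$ vertices, while the density does not grow with the number of layers.

For Theorem~\ref{thm:pos}, we add a root and split the arcs into an arborescence $T$ and a union $S$ of $k$ arborescences.
If a vertex has too many children in $T$, we try to give one of its descendants a new parent.
This can fail because the new parent has no room, or because a tight set prevents the old arc from joining $S$.
We explore both kinds of obstacles.
In an extremal configuration no chain of exchanges can be carried out, and we deduce that the explored vertex set $X$ induces at least $\gamma_k|X|$ arcs, which is impossible.

Section~\ref{sec:prelim} fixes the notation.
Theorems~\ref{thm:neg} and~\ref{thm:pos} are proved in Sections~\ref{sec:neg} and~\ref{sec:pos}, and Section~\ref{sec:concl} lists the questions that remain.

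\section{Preliminaries}
\label{sec:prelim}

Digraphs are finite and loopless, and parallel arcs are allowed.
We write $(z,y)$ for an arc with tail $z$ and head $y$, and $[p]$ for $\{1,\dots,p\}$.
A vertex set \emph{contains} an arc if it contains both ends.
For an arc set $F$, let $F[X]$ be the set of arcs of $F$ contained in $X$.
Let $\delta^-_F(X)$ and $\delta^+_F(X)$ be the numbers of arcs of $F$ entering and leaving $X$.

Let $V$ be a vertex set and let $r\notin V$.
An \emph{$r$-arborescence} is a branching on $V+r$ in which every vertex of $V$ has an entering arc.
We use the following form of Edmonds' theorem.

\begin{theorem}[Edmonds~\cite{Ed73}]
\label{thm:edmonds}
Let $F$ be an arc set on $V+r$ with $\delta^-_F(r)=0$ and $\delta^-_F(v)=p$ for all $v\in V$.
Then $F$ can be partitioned into $p$ $r$-arborescences if and only if $\delta^-_F(X)\ge p$ for every nonempty $X\subseteq V$.
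\end{theorem}

Since $\delta^-_F(X)=p|X|-|F[X]|$, the condition is equivalent to $|F[X]|\le p(|X|-1)$.

For a fixed $k$, an arc set $S$ on $V+r$ is \emph{sparse} if $|S[X]|\le k(|X|-1)$ for every nonempty $X\subseteq V$.
A nonempty set $X\subseteq V$ attaining equality is \emph{tight} for $S$.

\begin{lemma}
\label{lem:tight}
If two tight sets $X$ and $Y$ for a sparse set $S$ intersect, then $X\cap Y$ and $X\cup Y$ are tight.
\end{lemma}

\begin{proof}
We have
\[
|S[X\cap Y]|+|S[X\cup Y]|\ge|S[X]|+|S[Y]|=k(|X\cap Y|-1)+k(|X\cup Y|-1),
\]
and sparsity forces equality for both sets.
\end{proof}

\section{Proof of Theorem~\ref{thm:neg}}
\label{sec:neg}

Put $\ell=d+1$, and choose a positive integer $h$ with $(\gamma_k+\frac1h)(1+\frac1h)\le c$.
Take $k$ disjoint rooted trees of depth $\ell(h+1)$ with the following shape.
A vertex whose depth is a positive multiple of $h+1$ is called a \emph{gate}.
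Every non-gate has $k+1$ children, and every gate of depth less than $\ell(h+1)$ has one child.
Let $H$ be the set of the $k$ roots.
Direct all tree arcs towards the roots, and add an arc from every vertex of $H$ to every gate.

The resulting digraph $D=(V,A)$ satisfies $\Delta^-(D)\le k+1$.
Its underlying graph is simple, because gates have depth at least two.
For $k=1$ it becomes a forest when the root is deleted, so it is planar.
The next two lemmas complete the proof.

\begin{lemma}
In every partition of $A$ into branchings $B_1,\dots,B_{k+1}$, some vertex of $H$ has outdegree at least $\ell$ in $B_{k+1}$.
\end{lemma}

\begin{proof}
Fix $j\in[\ell]$, and let $V_j$ be the set of vertices of depth at most $j(h+1)$.
A vertex of depth less than $j(h+1)$ is entered by $k+1$ arcs of $A[V_j]$, one from each branching.
For $i\in[k]$, the set $B_i[V_j]$ is acyclic, so it enters no vertex $g_i$ for a suitable choice of $g_i\in V_j$.
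This vertex must be a gate of depth $j(h+1)$.
The $k$ arcs from $H$ to $g_i$ lie in distinct branchings and avoid $B_i$, so every other branching contains one of them.
Hence $g_1,\dots,g_k$ are distinct, and each receives an arc of $B_{k+1}$ from $H$.
Summing over $j$, at least $k\ell$ arcs of $B_{k+1}$ leave the $k$ vertices of $H$.
\end{proof}

\begin{lemma}
It holds that $\gamma(D)\le c$.
\end{lemma}

\begin{proof}
Let $X\subseteq V$ with $|X|\ge2$.
If $X\cap H=\emptyset$, then $A[X]$ is a forest. Assume that $X\cap H\ne\emptyset$.

Let $K$ be a component of the forest on $X$ formed by the tree arcs.
Suppose that $K$ has $n$ vertices, $g$ of which are gates.
At most $k(n-g)+1$ vertices of $K$ have no child in $K$.
This also bounds the number of gates of $K$ with no further gate of $K$ below them.
Each remaining gate is followed in $K$ by a downward path of $h$ non-gates, and these paths are disjoint.
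Therefore $g\le k(n-g)+1+n/h$, that is, $(k+1)g\le kn+1+n/h$.
As $1+\frac{k^2}{k+1}=\gamma_k$, the number of arcs of $A[X]$ with head in $K$ is at most
\[
n-1+kg\le\Bigl(\gamma_k+\frac1h\Bigr)n\le cn .
\]
If $K$ meets $H$, then this number is at most $c(n-1)$.
This is clear for $g=0$, and otherwise $n\ge h+2$ gives $n\le(1+\frac1h)(n-1)$.
Summing over the components yields $|A[X]|\le c(|X|-1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pos}}
\label{sec:pos}

Let $D=(V,A)$ be as in the theorem, and put $d=2(k+1)^2$.
Add a new vertex $r$ and, for each $v\in V$, add $k+1-\delta^-_A(v)$ arcs from $r$ to $v$.
Denote the new arc set by $\widehat A$.
An $r$-arborescence $T\subseteq\widehat A$ is \emph{feasible} if $S:=\widehat A\setminus T$ is sparse.

By Theorem~\ref{thm:edmonds}, $\widehat A$ can be partitioned into $k+1$ $r$-arborescences, and each of them is feasible.
Conversely, if $T$ is feasible, then $S$ can be partitioned into $k$ $r$-arborescences.
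Deleting $r$ turns arborescences into branchings of $D$.
It therefore suffices to find a feasible $T$ whose \emph{excess}
\[
\sum_{v\in V}\max\{0,\delta^+_T(v)-d\}
\]
is zero. We assume that there is none and derive a contradiction.

\subsection{Minimal Tight Sets}

Let $S$ be any sparse set and let $f\notin S$ be an arc.
We call $f$ \emph{free} for $S$ if no tight set contains it, or equivalently, if $S+f$ is sparse.
In particular, an arc leaving $r$ is free.
If $f$ is not free, then Lemma~\ref{lem:tight} gives a unique minimal tight set $C_S(f)$ containing $f$.

\begin{lemma}
\label{lem:degree}
Every vertex of $C=C_S(f)$ is incident with at least $k+1$ arcs of $S[C]+f$.
\end{lemma}

\begin{proof}
The set $S[C]+f$ has $k(|C|-1)+1$ arcs.
For $v\in C$, at most $k(|C|-2)$ of them are contained in $C-v$.
This follows from sparsity if $v$ is an end of $f$, and otherwise from the fact that $C-v$ is not tight.
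\end{proof}

The first part of the next lemma is the exchange rule of~\cite[Lemma 3.3]{KMS}, stated for sparse sets.

\begin{lemma}
\label{lem:exchange}
Let $S$ be sparse.
\begin{enumerate}[label=(\roman*)]
\item Let $e\in S$ and $f\notin S$. If $f$ is free or $C_S(f)$ contains $e$, then $S-e+f$ is sparse.
\item Let $e_0,\dots,e_m\in S$ and $f_0,\dots,f_m\notin S$ be distinct arcs, where $f_m$ is free and $f_0,\dots,f_{m-1}$ are not.
Suppose that, for each $j\in[m]$, the arc $e_j$ is contained in $C_S(f_{j-1})$ but in no $C_S(f_l)$ with $l<j-1$.
Then $(S\setminus\{e_0,\dots,e_m\})\cup\{f_0,\dots,f_m\}$ is sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
A set violating the sparsity of $S-e+f$ is tight for $S$ and contains $f$ but not $e$. This proves (i).

We prove (ii) by induction on $m$, the case $m=0$ being (i).
Let $m\ge1$ and $S'=S-e_m+f_m$, which is sparse by (i).
For $l\le m-2$, the set $C_S(f_l)$ contains neither $e_m$ nor $f_m$, and hence $C_{S'}(f_l)=C_S(f_l)$.
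To apply the induction hypothesis to $S'$, it remains to show that $f_{m-1}$ is free for $S'$.

Suppose that a tight set $X$ for $S'$ contains $f_{m-1}$.
Since $S+f_m=S'+e_m$ is sparse, $X$ is tight for $S+f_m$ and does not contain $e_m$.
By Lemma~\ref{lem:tight}, $X\cap C_S(f_{m-1})$ is tight for $S+f_m$.
It does not contain $f_m$, because $C_S(f_{m-1})$ does not, so it is tight for $S$.
It contains $f_{m-1}$ but not $e_m$, which contradicts the minimality of $C_S(f_{m-1})$.
\end{proof}

\subsection{Searches and Chains}

Let $T$ be feasible and let $S=\widehat A\setminus T$.
Parents, ancestors, and descendants refer to $T$, and every vertex is an ancestor and a descendant of itself.
For $y\in V$, let $f(y)$ be the arc of $T$ entering $y$.
We call $y$ \emph{free} if $f(y)$ is free for $S$, and otherwise we put $C(y)=C_S(f(y))$.

A \emph{search} for $T$ starts from $Y_0=\{u\}$, where $u\in V$ and $\delta^+_T(u)>d$, and continues with steps $1,\dots,t$ for some $t\ge 0$.
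Step $i$ specifies two sets $Q_i\subseteq Y_i\subseteq V$, and it may \emph{reserve} an arc of $S$.
We use the following notation for the state at time $i$, i.e., after step $i$.
\begin{itemize}
\item $X_i$ is the set of descendants of the vertices in $Y_0\cup\dots\cup Y_i$, and $W_i$ is the set of vertices whose parent is in $X_i$.
Thus $X_i=Y_0\cup\dots\cup Y_i\cup W_i$, and a vertex outside $X_i$ has no ancestor in $X_i$.
\item $R_i$ is the set of arcs reserved so far.
A vertex $z\in V$ is \emph{full} at time $i$ if $\delta^+_T(z)+\delta^+_{R_i}(z)\ge d$. The root is never full.
\item A \emph{candidate} at time $i$ is an arc $(z,y)\in S\setminus R_i$ with $z\notin X_i$ and $y\in W_i$.
\item For $v\in X_i$, let $a(v)$ be the least index with $v\in X_{a(v)}$.
We call $v$ \emph{passive} if $v\notin Y_{a(v)}$, and \emph{primary} if $v\notin W_{a(v)}$. No vertex is both.
\end{itemize}

A \emph{chain} at time $i$ is a sequence of arcs $e_j=(z_j,y_j)\in S$ for $j=0,\dots,m$, together with indices $i_0<\dots<i_m\le i$, with the following properties.
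The arc $e_0$ is reserved in step $i_0$.
For each $j\in[m]$, we have $y_{j-1}\in Q_{i_j}$, the set $C(y_{j-1})$ contains $e_j$, the vertex $z_j$ is not full at time $i_j$, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $z_j\notin X_{i_j-1}$, and $y_j$ is not an ancestor of $z_j$;
\item $j=1$, $z_1=y_0$, the vertex $y_0$ is passive, and $y_1$ is not an ancestor of $z_0$.
\end{enumerate}
The last head $y_m$ of such a chain is \emph{ready} at time $i$.
Informally, we want to make $z_j$ the parent of $y_j$, and this exchange would clear the way for the exchange at $y_{j-1}$.
Every head of a reserved arc is ready, and every vertex that is ready at time $i$ lies in $X_i$.

Each step $i$ of a search must have one of the following types.
\begin{description}
\item[Type 1.] Take a candidate $(z,y)$ at time $i-1$ such that $z$ is not full at time $i-1$. Reserve it, and put $Q_i=Y_i=\emptyset$.
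\item[Type 2.] Take a candidate $(z,y)$ at time $i-1$ such that $z$ is full at time $i-1$. Put $Q_i=\emptyset$ and $Y_i=\{z\}$.
\item[Type 3.] This type is allowed only if there is no candidate at time $i-1$.
Take a nonempty set $Q_i$ of non-free vertices that are ready at time $i-1$ and lie outside $Q_1\cup\dots\cup Q_{i-1}$, such that $Q_1\cup\dots\cup Q_i$ includes the heads of all arcs in $R_{i-1}$.
Put $Y_i=\bigcup_{y\in Q_i}C(y)$.
\end{description}
Every step enlarges $R_i$, $X_i$, or $Q_1\cup\dots\cup Q_i$, so there are finitely many searches.
If $\tau_i$ is the type of step $i$, then the \emph{signature} of the search is
\[
(|W_0|,\ \tau_1,\ |W_1|,\ \dots,\ \tau_t,\ |W_t|,\ \infty).
\]

Among all feasible arborescences of minimum excess and all searches for them, we fix $T$ and a search with lexicographically smallest signature.
Because of the final entry $\infty$, no step can be appended to this search.

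\subsection{Exchanging along a Chain}

A chain is \emph{executable} if $y_m$ is free, or if $m=0$, $y_0$ is passive and non-free, and $C(y_0)$ contains $e_0$.

\begin{proposition}
\label{prop}
No chain at time $t$ is executable.
\end{proposition}

To prove this, suppose that $e_0,\dots,e_m$ is executable.
The vertices $y_0,\dots,y_m$ are distinct, because the sets $Q_i$ are disjoint and contain no free vertex.
Put
\[
M=\{y_0,\dots,y_m\},\qquad
T'=(T\setminus\{f(y)\mid y\in M\})\cup\{e_0,\dots,e_m\},\qquad
S'=\widehat A\setminus T' .
\]
We show that $T'$ contradicts our choice.

\begin{lemma}
\label{lem:feasible}
The set $T'$ is a feasible $r$-arborescence.
\end{lemma}

\begin{proof}
If $0\le l<j-1$, then (a) holds for $j$, and $C(y_l)\subseteq Y_{i_{l+1}}\subseteq X_{i_j-1}$ does not contain $z_j$.
Hence $S'$ is sparse by Lemma~\ref{lem:exchange}.

It remains to exclude a dicycle in $T'$.
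Write $j\to l$ if $y_l$ is an ancestor of $z_j$ in $T$.
A dicycle in $T'$ would give a closed walk for this relation.
Since $y_0\in X_{i_0-1}$ and $z_0\notin X_{i_0-1}$, the relation $0\to l$ implies $l>0$.
If (a) holds for $j$, then $j\to l$ implies $l>j$, because $y_0,\dots,y_{j-1}\in X_{i_j-1}$.
Thus there is no closed walk unless (b) occurs.
If (b) occurs, then $0\to l$ implies $l\ge2$.
In this case a dicycle through $y_1$ also passes through its new parent $y_0$.
So any dicycle gives a closed walk through $0$ or through an index at least $2$.
From there the indices increase strictly, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:load}
Every $z\in\{z_0,\dots,z_m\}\cap V$ satisfies $\delta^+_{T'}(z)+\delta^+_{R_{i_0-1}}(z)\le d$.
Moreover, $T'$ has minimum excess and $\delta^+_{T'}(u)>d$.
\end{lemma}

\begin{proof}
The vertices $z_1,\dots,z_m$ are distinct, since $a(z_j)=i_j$ in case (a) and $a(z_1)<i_0$ in case (b).
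If $z=z_j$ with $j\ge1$, then $z$ is not full at time $i_j$.
The inequality follows, even when also $z=z_0$, because $R_{i_j}\supseteq R_{i_0-1}+e_0$.
Otherwise $z=z_0$ gains only one child, and it is not full at time $i_0-1$.

Hence no vertex contributes more to the excess of $T'$ than to that of $T$.
By the minimality of the excess, all contributions are unchanged, including that of $u$.
\end{proof}

Let $p$ be the least index with $M\cap W_p\ne\emptyset$, and put $Y=Y_0\cup\dots\cup Y_p$.
Since $y_0\in W_{i_0-1}$, we have $p<i_0$.
If $y_0$ is passive, then $p\le a(y_0)$ and therefore $y_0\notin Y$.
For $l\le p$, define $X'_l$ and $W'_l$ from $Y_0,\dots,Y_l$ using $T'$ in place of $T$.

\begin{lemma}
\label{lem:prefix}
No dipath of $T'$ starting in $Y$ uses one of $e_0,\dots,e_m$. In particular, $z_0,\dots,z_m\notin Y$.
Furthermore, $W'_l=W_l$ and $X'_l=X_l$ for $l<p$, and $|W'_p|<|W_p|$.
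\end{lemma}

\begin{proof}
Let $O$ consist of $(V+r)\setminus X_p$, together with $y_0$ if (b) occurs.
Then $O\cap Y=\emptyset$ and $z_0,\dots,z_m\in O$.
The parent in $T'$ of a vertex $v\in O-r$ is again in $O$: either $v\in M$ and its parent is some $z_j$, or $v\notin X_p$ and its parent is unchanged.
So no $z_j$ has an ancestor in $Y$ with respect to $T'$, which is the first claim.

It follows that $W'_l\subseteq W_l\setminus M$ for $l\le p$, and hence $|W'_p|<|W_p|$.
For $l<p$, no vertex of $W_l$ changes its parent, so $W'_l=W_l$ and $X'_l=X_l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We start a search for $T'$ from $u$ and try to repeat steps $1,\dots,p$.
Let $l\in[p]$.
Since $M\cap W_{l-1}=\emptyset$, the sets $S$ and $S'$ have the same arcs with head in $W_{l-1}$.
By Lemma~\ref{lem:prefix}, the candidates at time $l-1$ are therefore unchanged.

Suppose that step $l$ has type 1 and reserves $(z,y)$.
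If $z$ gains no child, then it is still not full at time $l-1$.
If it gains a child, the same follows from Lemma~\ref{lem:load}, because $R_{l-1}+(z,y)\subseteq R_{i_0-1}$.
So the step can be repeated.

Suppose that step $l$ has type 3.
Then $Q_l\cap M=\emptyset$.
Indeed, $y_0,\dots,y_{m-1}$ lie in sets $Q_i$ with $i>p$, and $y_m$ is either free or outside $Y$.
For $y\in Q_l$, the set $C(y)\subseteq Y$ contains none of $e_0,\dots,e_m$.
As $C(y)$ is tight for $S$ and $S'$ is sparse, we get $S'[C(y)]=S[C(y)]$.
Thus $y$ remains non-free, with the same set $C(y)$.
A chain showing that $y$ is ready at time $l-1$ also remains a chain, for the following reasons.
Its arcs are still in $S'$, and passivity and the sets $X_i$ are unchanged up to time $l-1$.
Its tails other than the first lie in $Y$, so they gain no child.
Its heads lie in $Y$, so they gain no descendant by Lemma~\ref{lem:prefix}.
Hence this step can be repeated too.

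Finally, suppose that step $l$ has type 2 and $Y_l=\{z\}$.
If $l<p$, then $z$ loses no child, as its children lie in $W_l$, and the step can be repeated.
If $l=p$, then either the step can be repeated or $z$ is no longer full.
In the latter case we perform a step of type 1 with the same candidate instead.

We obtain a search for $T'$ whose signature first differs from the old one at $\tau_p$ or at $|W_p|$, where it is smaller.
By Lemmas~\ref{lem:feasible} and~\ref{lem:load}, this contradicts our choice.
\end{proof}

\subsection{Counting inside a Tight Set}

Write $X=X_t$, $W=W_t$, $R=R_t$, and $P=Q_1\cup\dots\cup Q_t$.
Let $N$ be the set of vertices of $X$ that are full at time $t$.
A vertex of $X\setminus N$ is not full at any time.
By repeatedly merging intersecting members of $\{C(y)\mid y\in P\}$, we obtain pairwise disjoint sets, which we call \emph{clusters}.
They are tight by Lemma~\ref{lem:tight}. Let $U$ be their union.

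Every $y\in P$ lies in the same cluster as its parent, so $P\subseteq W\cap U$.
The definition of the steps gives $X=W\cup U\cup N$.

\begin{lemma}
\label{lem:closed}
Every vertex that is ready at time $t$ belongs to $P$.
Every arc with head in $W\setminus P$ has its tail in $X$.
\end{lemma}

\begin{proof}
Since no step can be appended, there is no candidate at time $t$.
By Proposition~\ref{prop}, no ready vertex is free.
If there were ready vertices outside $P$, then the set of all of them would give a further step of type 3.
This proves the first claim.
In particular, every reserved arc has its head in $P$.
The second claim now follows from the definition of $W$ for arcs of $T$, and from the absence of candidates for arcs of $S$.
\end{proof}

In the rest of this subsection we fix a cluster $Z$.

\begin{lemma}
\label{lem:out}
Let $v\in Z\setminus N$ be non-passive, and suppose that $j$ arcs of $S$ enter $v$ from outside $Z$.
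Then step $a(v)$ has type 3, and $Z\cap Y_{a(v)}$ contains at least $j+1$ arcs $(v,b)$, each satisfying one of the following:
\begin{enumerate}[label=(\roman*)]
\item $(v,b)\in T$, $b\in P$, and $b$ is primary;
\item $(v,b)\in S$ and $b\in P$;
\item $(v,b)\in S$, $b\notin P$, and $b$ is an ancestor of $v$.
\end{enumerate}
If $v$ is primary, then (iii) does not occur.
\end{lemma}

\begin{proof}
Put $i=a(v)$. Since $v\in Y_i\setminus N$, step $i$ has type 3, and $v\in C(y)\subseteq Z$ for some $y\in Q_i$.
As $y\in X_{i-1}$, we have $y\ne v$.
So at most $k-j$ arcs of $S[C(y)]+f(y)$ enter $v$, and at least $j+1$ leave $v$ by Lemma~\ref{lem:degree}.

Let $(v,b)$ be one of them.
If it is $f(y)$, then $a(y)<a(v)$ shows that $y$ is primary, and (i) holds.
If $(v,b)\in S$ and $b$ is not an ancestor of $v$, then we can append $(v,b)$, using (a), to a chain at time $i-1$ that ends at $y$.
Hence $b\in P$ by Lemma~\ref{lem:closed}.
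Finally, a primary vertex $v$ has no ancestor in $X_i$ other than itself, whereas $b\in X_i-v$.
\end{proof}

Let $E_Z$ be the set of the $(k+1)|P\cap Z|$ arcs of $\widehat A$ with head in $P\cap Z$.
We \emph{mark} some of these arcs.
\begin{itemize}
\item For each primary $v\in Z\setminus N$, mark one of the arcs $(v,b)$ given by Lemma~\ref{lem:out}.
\item For each non-primary $v\in P\cap Z$, mark $f(v)$.
\end{itemize}
All marked arcs are contained in $Z$.
No arc is marked twice, since an arc of $T$ marked by the first rule has a primary head.
We use the following parameters:
\begin{align*}
w_Z&=\text{the number of unmarked arcs of $E_Z$},\\
n_Z&=|Z\cap(W\setminus P)|,\qquad h_Z=|Z\cap N|,\\
x_Z&=\text{the number of arcs of $S$ that enter $Z$ and have their head outside $W\setminus P$},\\
m_Z&=\text{the number of arcs of $T\cup R$ with tail in $Z\cap N$ and head outside $P\cap Z$}.
\end{align*}
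Since $Z$ is tight, $x_Z\le\delta^-_S(Z)=k$.
A vertex of $Z$ for which no arc is marked lies in $N$ or in $W\setminus P$. Therefore
\begin{equation}
\label{eq:size}
|Z|\le(k+1)|P\cap Z|-w_Z+n_Z+h_Z .
\end{equation}

\begin{lemma}
\label{lem:nohub}
If $h_Z=0$, then $x_Z\le w_Z\le n_Z-1$.
\end{lemma}

\begin{proof}
The set $Z$ contains $k(|Z|-1)$ arcs of $S$ and at least $|P\cap Z|$ arcs of $T$.
Hence $\gamma(D)\le\gamma_k$ gives $(k+1)|P\cap Z|\le|Z|-1$, and \eqref{eq:size} yields $w_Z\le n_Z-1$.

Consider the arcs counted by $x_Z$.
Those with head in $P$ are unmarked arcs of $E_Z$ with tail outside $Z$.
Any other head $v$ lies outside $W$ and is thus primary.
If $j$ of the arcs enter $v$, then Lemma~\ref{lem:out} gives $j+1$ arcs of $E_Z$ with tail $v$, of which at most one is marked.
Summing over $v$ gives $x_Z\le w_Z$.
\end{proof}

The next lemma is the reason for allowing case (b) in a chain.

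\begin{lemma}
\label{lem:passive}
Every passive vertex $y\in(P\cap Z)\setminus N$ is an end of an unmarked arc of $E_Z$.
\end{lemma}

\begin{proof}
We may assume that all $k$ arcs of $S$ entering $y$ are marked.
Let $e=(z,y)$ be any of them.
Then $z$ is primary, step $a(z)$ has type 3, and $y\in Y_{a(z)}$.
Let $i$ be the index with $y\in Q_i$, and put $i'=\min\{i,a(z)\}$.
Step $i'$ has type 3 and $y\in Y_{i'}$.
Since $y$ is passive, we have $y\in W_{i'-1}$, while $z\notin X_{i'-1}$.
There is no candidate at time $i'-1$, so $e\in R_{i'-1}$.
The rule for type 3 then gives $y\in Q_1\cup\dots\cup Q_{i'}$.
Consequently, $i\le a(z)$ and $e\in R_{i-1}$.

The chain consisting of $e$ alone is not executable, so $z\notin C(y)$.
As $e$ was arbitrary, no arc of $S[C(y)]$ enters $y$.
By Lemma~\ref{lem:degree}, there is an arc $(y,b)\in S[C(y)]$.
We have $b\ne z$ and $b\in X_i\subseteq X_{a(z)}$, so $b$ is not an ancestor of the primary vertex $z$.
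Thus $e$ and $(y,b)$ form a chain by (b), and $b\in P$ by Lemma~\ref{lem:closed}.
The arc $(y,b)\in E_Z$ is unmarked, because it is in $S$ and its tail is not primary.
\end{proof}

\begin{lemma}
\label{lem:hub}
It holds that $d\,h_Z\le m_Z+2w_Z+h_Z+k(n_Z+h_Z)$.
\end{lemma}

\begin{proof}
At least $d\,h_Z$ arcs of $T\cup R$ have their tail in $Z\cap N$, and all but $m_Z$ of them lie in $E_Z$.
Such an arc of $E_Z$ is either unmarked or equal to $f(y)$ for a non-primary vertex $y\in P\cap Z$ whose parent is in $Z\cap N$.
At most $h_Z$ of these vertices $y$ lie in $N$.
By Lemmas~\ref{lem:out} and~\ref{lem:passive}, each of the others is an end of an unmarked arc of $E_Z$, or is the tail of an arc $(y,b)\in S$ such that $b\in Z\setminus P$ is an ancestor of $y$.

In the latter case, either $b\in W\setminus P$, or $b$ is the unique ancestor in $X\setminus W$ of the parent of $y$.
So there are at most $n_Z+h_Z$ choices for $b$, and each is entered by $k$ arcs of $S$.
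This case therefore accounts for at most $k(n_Z+h_Z)$ vertices $y$.

Finally, each unmarked arc has been used at most twice.
It is used at most once on behalf of its head.
It is used at most once more, either as an arc with tail in $N$ or on behalf of its tail $y\notin N$.
\end{proof}

Put $\varepsilon=\frac1{k+1}$ and $\theta=\frac{\varepsilon}{2}$.
Then $\varepsilon\le\frac12$, $(k+1)\theta=\frac12$, and $\theta d=k+1$.
We summarize the preceding lemmas in one inequality.

\begin{lemma}
\label{lem:charge}
The quantity $c(Z):=|P\cap Z|-\varepsilon|Z|+(1-\theta)n_Z+\theta m_Z-x_Z$ is nonnegative.
\end{lemma}

\begin{proof}
By \eqref{eq:size},
\[
c(Z)\ge\varepsilon w_Z+(1-\theta-\varepsilon)n_Z-\varepsilon h_Z+\theta m_Z-x_Z .
\]
If $h_Z=0$, then Lemma~\ref{lem:nohub} and $x_Z\le k$ give
\[
c(Z)\ge\varepsilon x_Z+(1-\theta-\varepsilon)(x_Z+1)-x_Z=1-\varepsilon-\theta(x_Z+1)\ge\tfrac12-\varepsilon\ge0 .
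\]
If $h_Z\ge1$, then we bound $m_Z$ from below by Lemma~\ref{lem:hub}. The terms with $w_Z$ cancel, and
\[
c(Z)\ge\bigl(\tfrac12-\varepsilon\bigr)n_Z+\bigl(k+\tfrac12-\varepsilon\bigr)h_Z-k\ge0 . \qedhere
\]
\end{proof}

\subsection{Completing the Proof}

Let $\rho$ be the number of reserved arcs that have their tail in $N$ and enter some cluster from outside that cluster.
By Lemma~\ref{lem:closed}, the following are pairwise disjoint subsets of $A[X]$:
\begin{itemize}
\item the $|W|$ arcs of $T$ with head in $W$;
\item the $k|W\setminus U|$ arcs of $S$ with head in $W\setminus U$;
\item for each cluster $Z$, the $k(|Z|-1)$ arcs of $S[Z]$ and the $k-x_Z$ arcs of $S$ entering $Z$ at $W\setminus P$;
\item the $\rho$ reserved arcs above, whose heads lie in $P$.
\end{itemize}
Since $|X|\le|U|+|W\setminus U|+|N\setminus U|$ and $\gamma_k=k+\varepsilon$, we obtain
\begin{equation}
\label{eq:total}
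|A[X]|-\gamma_k|X|\ge|W|+\rho-\varepsilon|W\setminus U|-\gamma_k|N\setminus U|-\sum_Z(\varepsilon|Z|+x_Z).
\end{equation}

Next, consider the arcs counted by the numbers $m_Z$ together with the arcs of $T\cup R$ whose tail is in $N\setminus U$.
Such an arc of $T$ has its head in $W\setminus P$, because a vertex of $P$ lies in the same cluster as its parent.
Such an arc of $R$ is counted by $\rho$.
Hence $|W\setminus P|+\rho\ge d|N\setminus U|+\sum_Zm_Z$, and so
\[
|W|+\rho\ge|P|+(1-\theta)|W\setminus P|+\theta d|N\setminus U|+\theta\sum_Zm_Z .
\]
We substitute this into \eqref{eq:total} and use $|W\setminus P|=|W\setminus U|+\sum_Zn_Z$.
By Lemma~\ref{lem:charge},
\[
|A[X]|-\gamma_k|X|\ge\sum_Zc(Z)+(1-\theta-\varepsilon)|W\setminus U|+(k+1-\gamma_k)|N\setminus U|\ge0 .
\]
As $X$ is nonempty, this contradicts $|A[X]|\le\gamma_k(|X|-1)$.
Theorem~\ref{thm:pos} follows. \qed

\section{Concluding Remarks}
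\label{sec:concl}

We have disproved the conjecture of Gao and Yang and shown that the threshold for a branching of bounded outdegree is $k+\frac1{k+1}$, not $k+1$.
Together with~\cite{GY}, Corollary~\ref{cor} decides the statement of Conjecture~\ref{conj} for all pairs $(k,d)$ except those with $d=k+1$ and the pair $(1,3)$.
We do not settle these cases.

We also do not claim that the outdegree $2(k+1)^2$ in Theorem~\ref{thm:pos} is optimal.
The examples in~\cite{GY} show that it cannot be replaced with $k+1$, and it is natural to ask whether $k+2$ is enough.
Finally, our proof gives a finite procedure but no polynomial bound on its number of steps.
Whether the decomposition can be found in polynomial time remains open.

\end{document}
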